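\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\HH}{\widetilde{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Slow functions and group actions on the circle]
{Slow functions and group actions on the circle:
A short proof of a theorem of Mann and Matsumoto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\geq2$ and $2g-2=kl$. We give a short proof that the actions of the
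genus $g$ surface group on the circle which have type $k$ and Euler number
$l$ form a clopen set, and that each of them is locally stable. The
semiconjugacy is written down as a supremum over the group. The supremum
is finite by a single barrier argument along a geodesic of the hyperbolic
plane.
\end{abstract}

\maketitle

\section{Introduction}

Write $\pi:\R\to S^1=\R/\Z$ for the quotient map, $T$ for the map
$x\mapsto x+1$ of $\R$, and $\pi_k:S^1\to S^1$ for multiplication by $k$.
Fix $g\geq2$. The surface group $\Pi_g$ is the quotient of the free group
$F$ on $A_1,B_1,\ldots,A_g,B_g$ by the normal closure of
$W=[A_1,B_1]\cdots[A_g,B_g]$. An action of $\Pi_g$ is also regarded as an
action of $F$.

\begin{notations}
By $\RR$ we mean the space of homomorphisms
$\Pi_g\to{\rm Homeo}_+(S^1)$, with the metrizable topology of uniform
convergence on the generators. By $\MM$ we mean the set of nondecreasing
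maps $\R\to\R$, continuous or not, which commute with $T$, and by $\HH$
the group of homeomorphisms in $\MM$. The map of $S^1$ induced by
$h\in\MM$ is $\bar h$. Composition is written as juxtaposition, and
$\Vert\cdot\Vert$ is the supremum norm.
\end{notations}

\begin{definition}
We say that $\varphi,\psi\in\RR$ are {\em semiconjugate}, and write
$\varphi\sim\psi$, if both have a global fixed point, or if neither has one
and some $h\in\MM$ satisfies $\bar h\varphi(w)=\psi(w)\bar h$ for all
$w\in F$. We call $\varphi$ {\em locally stable} if it has a neighbourhood
all of whose members are semiconjugate to it.
\end{definition}

It is well known that $\sim$ is an equivalence relation \cite{Ghys87},
\cite{BFH}. The class of $\psi$ is denoted by $[\psi]$.

\begin{definition}
We call $\psi\in\RR$ {\em minimal} if all its orbits are dense, and a
{\em $k$-fold lift} of $\chi\in\RR$ if $\pi_k\psi(w)=\chi(w)\pi_k$ for all
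$w$. For $k\geq1$, we say that $\varphi\in\RR$ has {\em type $k$} if it
preserves no probability measure, and $k$ is the largest integer such that
some minimal member of $[\varphi]$ is a $k$-fold lift. The set of these
$\varphi$ is $\RR(k)$.
\end{definition}

\begin{definition}
An {\em $\R$-lift} of $\varphi\in\RR$ is a homomorphism $\Phi:F\to\HH$ with
$\pi\Phi(w)=\varphi(w)\pi$ for all $w$. It amounts to an arbitrary choice
of a lift for each generator. The {\em Euler number} is given by
$\Phi(W)=T^{eu(\varphi)}$, and does not depend on that choice.
\end{definition}

The function $eu:\RR\to\Z$ is locally constant. Fix a Fuchsian action
$\rho$ of $\Pi_g$, that is, a free, properly discontinuous, cocompact action
on the Poincar\'e disk $\DD$ by orientation preserving isometries. Through
$\partial\DD=S^1$ we view $\rho$ as an element of $\RR$. It is minimal and
preserves no probability measure, and we choose it so that
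$eu(\rho)=2g-2$. Recall the following classical facts.

\begin{theorem}\label{classical}
Let $\chi\in\RR$.

{\rm(1) (\cite{Milnor}, \cite{Wood})} We have $|eu(\chi)|\leq2g-2$.

{\rm(2) (\cite{Mat87})} If $eu(\chi)=2g-2$, then $\chi\sim\rho$.
\end{theorem}

Our aim is a short proof of the main result of S.~Matsumoto \cite{Mat16}.

\begin{theorem}\label{main}
Let $k$ and $l$ be positive integers with $kl=2g-2$. Then
$eu^{-1}(l)\cap\RR(k)$ is clopen in $\RR$, and each of its members is
locally stable.
\end{theorem}

As in \cite{Mat16}, the role of Theorem \ref{classical} is to identify this
set. It is used only for the following routine translation.

\begin{proposition}\label{dictionary}
If $kl=2g-2$, then $eu^{-1}(l)\cap\RR(k)$ is the union of the classes
$[\psi]$, where $\psi$ runs over the $k$-fold lifts of $\rho$.
\end{proposition}

There are at most $k^{2g}$ such lifts. Hence Theorem \ref{main} follows from
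the next statement, which we prove from scratch.

\begin{theorem}\label{core}
If $\psi$ is a $k$-fold lift of $\rho$ $(k\geq1)$, then $[\psi]$ is clopen in
$\RR$.
\end{theorem}

\begin{corollary}
All the members of the connected component of $\psi$ in $\RR$ are
semiconjugate to $\psi$. \qed
\end{corollary}

The corollary is the theorem of K.~Mann \cite{Mann}, whose proof rests on
the rotation number calculus of \cite{CW}. For diffeomorphisms see
J.~Bowden \cite{Bowden}. The proof in \cite{Mat16} builds Markov type
partitions for subsurfaces and glues them along a tree of groups. Bowden and
Mann \cite{BM} gave another proof, by straightening quasigeodesics in
foliated bundles. Closest to ours is the proof of Mann, Manning and Weisman
\cite[Section 5]{MMW}. Following Sullivan \cite{Sullivan}, they code
boundary points by an automaton, show that the codes are quasigeodesics,
and compare different codes of one point by a uniform contraction lemma.
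See \cite{Kim} for a recent extension of that method.

Here no partition, coding, quasigeodesic or contraction estimate is needed.
Three ideas are borrowed. The construction of a semiconjugacy as a supremum
is due to \'E.~Ghys \cite{Ghys87}, \cite{Ghys01}. The function $u$ of
Section 5 is a discrete version of the nearly horizontal leaves of
\cite[Section 3.1]{BM}. The persistence of strictly nested sets under $C^0$
perturbation underlies \cite{MMW}, and our barrier is a one-sided form of
it. What we add is Lemma \ref{barrier}, together with the observation that
this crude upper bound is all that the theorem requires.

Section 2 collects standard facts, with proofs, and shows that $[\psi]$ is
closed. Openness is outlined in Section 3 and proved in Sections 4 and 5.
The Appendix contains the proof of Proposition \ref{dictionary}.

\section{Lifts to the line}

The first lemma is Ghys' argument, stated without bounded cohomology.

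\begin{lemma}\label{sup}
For homomorphisms $\Phi,\Psi:F\to\HH$, the following are equivalent.

{\rm(1)} Some $h\in\MM$ satisfies $h\Phi(w)=\Psi(w)h$ for all $w\in F$.

{\rm(2)} $\Vert\Phi(w)-\Psi(w)\Vert\leq2$ for all $w\in F$.

{\rm(3)} For some $h\in\MM$, the maps $h_w=\Psi(w)h\Phi(w)^{-1}$ satisfy
$\sup_{w}h_w(0)<\infty$.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). The periodic function $h(x)-x$ has oscillation at most
$1$. After adding an integer to $h$, we have $x\leq h(x)\leq x+2$ for all
$x$. Then
$$\Phi(w)\leq h\Phi(w)=\Psi(w)h\leq\Psi(w)+2,\qquad
\Psi(w)\leq\Psi(w)h=h\Phi(w)\leq\Phi(w)+2.$$

(2)$\Rightarrow$(3). Take $h={\rm Id}$.

(3)$\Rightarrow$(1). Since $h_w(x)\leq h_w(0)+\lceil x\rceil$, the function
$h^*=\sup_wh_w$ is finite, and it belongs to $\MM$. For $v\in F$ we have
$h_{vw}\Phi(v)=\Psi(v)h_w$. Taking the supremum over $w$ gives
$h^*\Phi(v)=\Psi(v)h^*$.
\end{proof}

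\begin{lemma}\label{lift}
Let $\varphi,\psi\in\RR$ with $\psi$ minimal, and let $\Phi$ be an
$\R$-lift of $\varphi$. Then $\varphi\sim\psi$ if and only if $\psi$ has an
$\R$-lift $\Psi$ for which the conditions of Lemma \ref{sup} hold. In that
case the map $h$ in {\rm(1)} can be taken continuous, and
$eu(\varphi)=eu(\psi)$.
\end{lemma}

\begin{proof}
Note that $\psi$ has no global fixed point. If (1) holds, then
$\bar h\varphi(w)=\psi(w)\bar h$. A global fixed point of $\varphi$ would be
sent by $\bar h$ to one of $\psi$. So there is none, and $\varphi\sim\psi$.

Conversely, suppose $\bar h\varphi(w)=\psi(w)\bar h$ for all $w$, with
$h\in\MM$. The image of $\bar h$ is $\psi$-invariant, hence dense. Thus the
monotone map $h$ has dense image, and is continuous. For a generator $a$ of
$F$ and a lift $f\in\HH$ of $\psi(a)$, the function $h\Phi(a)-fh$ is
continuous and integer valued, so it is a constant $n$. Setting
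$\Psi(a)=T^nf$ gives (1). The case $w=W$ of (1) reads
$eu(\varphi)=eu(\psi)$.
\end{proof}

\begin{lemma}\label{minimal}
Every $k$-fold lift $\psi$ of $\rho$ is minimal.
\end{lemma}

\begin{proof}
Let $C$ be a minimal set of $\psi$. As $\rho$ is minimal,
$\pi_k(C)=S^1$. So $k$ rotated copies of the closed set $C$ cover $S^1$,
and $C$ has an interior point. Then $\partial C$ is a closed invariant proper
subset of $C$. Hence it is empty, and $C=S^1$.
\end{proof}

Since $\HH$ is a topological group under uniform convergence, lifting the
generators gives the following.

\begin{quote}
$(*)$ If $\varphi_n\to\varphi$ in $\RR$ and $\Phi$ is an $\R$-lift of
$\varphi$, there are $\R$-lifts $\Phi_n$ of $\varphi_n$ such that
$\Vert\Phi_n(w)-\Phi(w)\Vert\to0$ for each $w\in F$.
\end{quote}

\begin{proof}[Proof of the closedness in Theorem \ref{core}]
Let $\varphi_n\in[\psi]$ converge to $\varphi$, and take $\Phi_n$ and
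$\Phi$ as in $(*)$. By Lemmas \ref{lift} and \ref{minimal}, there are
$\R$-lifts $\Psi_n$ of $\psi$ with $\Vert\Phi_n(w)-\Psi_n(w)\Vert\leq2$ for
all $w$. Applied to the generators, this leaves finitely many possibilities
for $\Psi_n$. So $\Psi_n$ is a fixed $\Psi$ along a subsequence. In the limit,
$\Vert\Phi(w)-\Psi(w)\Vert\leq2$ for all $w$, and $\varphi\sim\psi$.
\end{proof}

\section{Outline}

Let $o$ be the centre of $\DD$. For $w\in F$ and $p\in\DD$, abbreviate
$\rho(w)p$ to $wp$, and let $X=\{wo\mid w\in F\}$.

Suppose that $h$ intertwines $\R$-lifts $\Phi_0$ and $\Psi$, and perturb
$\Phi_0$ to $\Phi$. By Lemma \ref{sup}, we only have to bound the numbers
$h_w(0)$ from above. They define a function on $X$. Between nearby points of
$X$ this function changes very little, provided that the change is measured
by the visual angle at those points. On the other hand, when we walk along a
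geodesic, the endpoint of the perpendicular ray on our right advances at a
definite visual speed, and yet it never leaves one half of the circle. Our
function cannot overtake this endpoint, and is therefore bounded.

\section{Slow functions}

Let $\psi$ be a $k$-fold lift of $\rho$, and consider the covering map
$\theta=\pi_k\pi:\R\to\partial\DD$. For $p\in\DD$ and $x\leq y$ in $\R$,
let $d_p(x,y)=d_p(y,x)$ be $1/(2\pi k)$ times the total angle swept at $p$
by the geodesic ray from $p$ to $\theta(t)$, as $t$ runs through $[x,y]$.
This quantity increases strictly when the interval is enlarged. Any
$\R$-lift $\Psi$ of $\psi$ satisfies $\theta\Psi(w)=\rho(w)\theta$, and
$\rho(w)$ is an isometry. Therefore
\begin{equation}\label{visual}
d_{wo}(\Psi(w)x,\Psi(w)y)=d_o(x,y)=|x-y|.
\end{equation}

We fix two constants. By cocompactness, there is $r>0$ such that every point
of $\DD$ is within hyperbolic distance $r$ of $X$. By compactness of a
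closed ball, there is $\varepsilon>0$ such that, in the upper half plane,
the boundary interval $[1,e]$ subtends an angle at least
$2\pi k\varepsilon$ at every point within distance $r$ of $i=\sqrt{-1}$.

\begin{definition}
A function $u:X\to\R$ is {\em slow} if $d_p(u(p),u(q))\leq\varepsilon$
whenever $p,q\in X$ and $\dist(p,q)\leq2r+1$.
\end{definition}

\begin{lemma}\label{barrier}
A slow function $u$ satisfies $u(q)<u(o)+2$ for all $q\in X$.
\end{lemma}

\begin{proof}
Identify $\DD$ with the upper half plane by an orientation preserving
isometry, in such a way that $o=i$ and $q=e^ti$ with $t\geq0$. Let
$n=\lfloor t\rfloor+1$. Put $p_0=o$ and $p_n=q$, and for $0<j<n$ choose
$p_j\in X$ within distance $r$ of $e^ji$. Then
$\dist(p_j,p_{j+1})\leq2r+1$ for $0\leq j<n$.

Choose $b_0\in[u(o),u(o)+1)$ such that $\theta(b_0)$ is the boundary point
$1$. Lift the boundary arc $[1,\infty)$ through $\theta$, starting at
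$b_0$, and let $b_j$ be the point over $e^j$. The arc is positively oriented
and is less than a full turn, so
$$b_0<b_1<b_2<\cdots<b_0+1.$$
For $0\leq j<n$, the isometry $z\mapsto e^{-j}z$ takes $[e^j,e^{j+1}]$ to
$[1,e]$, and $p_j$ to within distance $r$ of $i$. Hence
$d_{p_j}(b_j,b_{j+1})\geq\varepsilon$.

We claim that $u(p_j)\leq b_j$ for $0\leq j\leq n$. This holds for $j=0$.
If it held for $j$ and failed for $j+1$, we would have
$$u(p_j)\leq b_j<b_{j+1}<u(p_{j+1}).$$
Then $d_{p_j}(u(p_j),u(p_{j+1}))>\varepsilon$, although $u$ is slow. This
proves the claim, and $u(q)\leq b_n<b_0+1<u(o)+2$.
\end{proof}

\section{Local stability}

\begin{proof}[Proof of the openness in Theorem \ref{core}]
Let $\varphi_0\in[\psi]$. By Lemmas \ref{lift} and \ref{minimal}, we have
$eu(\varphi_0)=eu(\psi)$, and there are $\R$-lifts $\Phi_0$ of $\varphi_0$
and $\Psi$ of $\psi$, and a continuous $h\in\MM$, such that
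$h\Phi_0(w)=\Psi(w)h$ for all $w$. Choose a finite set $S\subset F$ such
that every point of $X$ within distance $2r+1$ of $o$ has the form $so$ with
$s\in S$.

The map $h$ is uniformly continuous, since it commutes with $T$. By $(*)$,
every $\varphi$ close enough to $\varphi_0$ therefore has an $\R$-lift
$\Phi$ such that
\begin{equation}\label{near}
\Phi(W)=\Psi(W)\quad\mbox{and}\quad
\Vert h\Phi_0(s)\Phi(s)^{-1}-h\Vert\leq\varepsilon\ \ \mbox{for all }s\in S.
\end{equation}
Let us show that such a $\varphi$ lies in $[\psi]$. Put
$h_w=\Psi(w)h\Phi(w)^{-1}$. The second condition in (\ref{near}) says that
$\Vert h_s-h\Vert\leq\varepsilon$ for $s\in S$.

By the first condition, if $v$ is a product of conjugates of $W^{\pm1}$,
then $\Phi(v)$ and $\Psi(v)$ are the same power of $T$, and so
$h_{wv}=h_w$. Thus $h_w$ depends only on the image of $w$ in $\Pi_g$. As
$\Pi_g$ acts freely on $\DD$, we may define $u:X\to\R$ by
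$$u(wo)=h_w(0).$$

This function is slow. Indeed, let $p=wo$ and $q\in X$ satisfy
$\dist(p,q)\leq2r+1$. Then $q=wso$ for some $s\in S$. With
$y=\Phi(w)^{-1}(0)$, we have
$$u(p)=\Psi(w)(h(y)),\qquad u(q)=\Psi(w)(h_s(y)),$$
and (\ref{visual}) gives $d_p(u(p),u(q))=|h(y)-h_s(y)|\leq\varepsilon$.

By Lemma \ref{barrier}, $u$ is bounded above. This is condition (3) of
Lemma \ref{sup}, so $\varphi\sim\psi$ by Lemma \ref{lift}.
\end{proof}

\section{Appendix: The proof of Proposition \ref{dictionary}}

Let $K:\R\to\R$ be multiplication by $k$, so that $\pi K=\pi_k\pi$. Suppose
that $\psi$ is a $k$-fold lift of $\chi$, and that $\Psi$ is an $\R$-lift of
$\psi$. Then $K\Psi K^{-1}$ is an $\R$-lift of $\chi$. Evaluating at $W$
gives
\begin{equation}\label{euler}
eu(\chi)=k\cdot eu(\psi).
\end{equation}
This holds for every $k\geq1$. From now on assume $kl=2g-2$.

Let $\psi$ be a $k$-fold lift of $\rho$, and let $\varphi\in[\psi]$. By
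Lemma \ref{minimal}, $\psi$ is minimal. By (\ref{euler}) and Lemma
\ref{lift}, every member of $[\psi]$ has Euler number $l$. A
$\varphi$-invariant probability measure would be pushed forward by
$\pi_k\bar h$, with $h$ as in Lemma \ref{lift}, to a $\rho$-invariant one.
So there is none. If some member of $[\psi]$ is an $m$-fold lift, then
$ml\leq2g-2$ by (\ref{euler}) and Theorem \ref{classical} (1), that is,
$m\leq k$. Hence $\varphi\in eu^{-1}(l)\cap\RR(k)$.

Conversely, let $\varphi\in eu^{-1}(l)\cap\RR(k)$. Take a minimal
$\varphi_\sharp\in[\varphi]$ which is a $k$-fold lift of some $\chi$, and
let $\Phi$ be an $\R$-lift of $\varphi_\sharp$. By Lemma \ref{lift} and
(\ref{euler}), $eu(\chi)=kl=2g-2$. So $\chi\sim\rho$ by Theorem
\ref{classical} (2). Lemma \ref{lift} now yields an $\R$-lift $P$ of $\rho$
and $h\in\MM$ with
$$hK\Phi(w)K^{-1}=P(w)h\quad\mbox{for all }w\in F.$$
Put $\Psi(w)=K^{-1}P(w)K$ and $h'=K^{-1}hK$. These maps commute with the
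translation by $1/k$, hence with $T$, and $\Psi(W)=T^l$. Thus $\Psi$ is an
$\R$-lift of some $\psi\in\RR$, and $\psi$ is a $k$-fold lift of $\rho$
because $K\Psi(w)=P(w)K$. Finally $h'\Phi(w)=\Psi(w)h'$, so
$\varphi\sim\varphi_\sharp\sim\psi$ by Lemmas \ref{lift} and
\ref{minimal}. \qed

\end{document}
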